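\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\con}{\mathfrak c}
\newcommand{\MA}{\mathsf{MA}}

\begin{document}

\title{Measures and towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

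\begin{abstract}
Assuming $\add(\cN)=\non(\cM)$, Borodulin-Nadzieja and Inamdar constructed a non-separable compact space which supports a measure, has countable $\pi$-character and does not map onto $[0,1]^{\omega_1}$. We show that $\add(\cN)=\cov(\cN)$ suffices and that this hypothesis is optimal. An inequality $\mathfrak x\le\mathfrak y$ between cardinals of Cicho\'n's diagram yields their conclusion only if it implies $\add(\cN)=\cov(\cN)$, and for all regular values $\add(\cN)<\cov(\cN)\le\non(\cN)$ the conclusion is undecidable, even under large fragments of Martin's Axiom. In particular, it is consistent with $\MA_{\omega_1}$ that every compact space supporting a measure is separable or maps onto $[0,1]^{\omega_1}$. On the other hand, adding $\omega_1$ random reals to a model of $\MA+\neg\mathsf{CH}$ produces a non-separable scatteredly-fibered space supporting a measure. This answers a question of Borodulin-Nadzieja and Plebanek.
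\end{abstract}

\maketitle

\section{Introduction}

Todor\v{c}evi\'c \cite[Theorem 8.4]{To} found in $\mathsf{ZFC}$ a compact ccc space which is not separable and has no continuous map onto $[0,1]^{\omega_1}$. If the countable chain condition is replaced by the existence of a strictly positive measure, one arrives at the following statement.

\begin{itemize}
\item[$(\Sigma_0)$] \emph{Some non-separable compact space supports a measure and has no continuous map onto $[0,1]^{\omega_1}$.}
\end{itemize}

It holds if $\cov(\cN_{\omega_1})=\omega_1$ (Kunen and van Mill \cite{KM}) and under $\MA$ (Borodulin-Nadzieja and Plebanek \cite{BP}). The main theorem of Borodulin-Nadzieja and Inamdar \cite[Theorem 5.4]{BI} derives a stronger statement from $\add(\cN)=\non(\cM)$.

\begin{itemize}
\item[$(\Sigma)$] \emph{Some non-separable zero-dimensional growth of $\omega$ supports a measure, has countable $\pi$-character, and is both scatteredly-fibered and linearly-fibered.}
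\end{itemize}

By \cite[Remark 4.3]{BI}, one can replace $\non(\cM)$ by a slalom invariant lying between $\cov(\cN)$ and $\non(\cM)$. In the opposite direction, \cite[Theorem 5.5]{BP} shows that $(\Sigma)$ fails under the axiom
\[ (\Re)\qquad \non(\cN)=\omega_1\quad\text{and}\quad \cov(\cN_{\omega_2})=\con=\omega_2. \]
The same argument works whenever $\non(\cN)<\cov(\cN)$ (Proposition \ref{noncov}).

Our aim is to find the optimal hypothesis for the theorem of \cite{BI}. We first show that $\add(\cN)=\cov(\cN)$ implies $(\Sigma)$ (Theorem \ref{addcov}). This needs only a modest change in the known constructions. The main result, Theorem \ref{main}, settles all the remaining regular values of $\add(\cN)$, $\cov(\cN)$ and $\non(\cN)$. Given regular uncountable cardinals $\theta<\kappa\le\nu$, we build two models of
\[ \add(\cN)=\theta,\qquad \cov(\cN)=\kappa,\qquad \non(\cN)=\nu. \]
Both satisfy Martin's Axiom for fewer than $\theta$ dense sets, and for fewer than $\kappa$ dense sets in Boolean algebras supporting a measure. In the first model $(\Sigma)$ holds. In the second, every non-separable compact space supporting a measure has uncountable $\pi$-character and maps onto $[0,1]^\tau$ for each regular $\tau<\kappa$.

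It follows that $\cov(\cN)\le\add(\cN)$ is the weakest inequality $\mathfrak x\le\mathfrak y$ in Cicho\'n's diagram which implies $(\Sigma)$ (Corollary \ref{optimal}). It also follows that the negation of $(\Sigma_0)$, the subject of \cite[Problem 5.5]{BI}, is consistent with $\MA_{\omega_1}$ together with $\MA(\sigma\text{-centered})$ (Corollary \ref{ma}). This may be unexpected, since $\MA_{\omega_1}+\con=\omega_2$ implies $(\Sigma)$.

Finally, we prove that the essential part of the theorem of \cite{BI} can hold even when $\non(\cN)<\cov(\cN)$. After adding $\omega_1$ random reals to a model of $\MA+\neg\mathsf{CH}$ there is a non-separable scatteredly-fibered space supporting a measure (Theorem \ref{random}). So $(\Re)$ does not refute $(\Sigma_0)$, which answers \cite[Problem 6.1]{BP}. The new point here is to index the slaloms by $\omega_1\times\con$ rather than by an ordinal.

The positive results come from towers of slaloms (Section \ref{towers}). The negative ones rest on a measure-theoretic version of the weak Freese--Nation property (Section \ref{tame}). We do not obtain a combinatorial equivalent of $(\Sigma)$; see Problem \ref{problem}.

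\section{Notation and basic facts}

All spaces are Hausdorff and all maps between them are continuous. A measure on a compact space is a Radon probability measure, and a measure on a Boolean algebra is a finitely additive probability. A space or an algebra \emph{supports} a measure if it carries a strictly positive one. A measure is \emph{separable} if its Maharam type is countable.

We write $\lambda$ for the product measure on $2^X$, $\cN_X$ for its null ideal and $\MM_X$ for its measure algebra, omitting the index when $X=\omega$. Measurable sets are often identified with their classes. If $V\subseteq V'$ are models and $X\in V$, then reinterpreting Baire sets makes $\MM_X^V$ a subalgebra of $\MM_X^{V'}$. This preserves the measure and the suprema of countable families from $V$. For cardinal invariants and standard facts on Cohen and random reals we refer to \cite{BJ}.

A \emph{growth of $\omega$} is the remainder of a compactification of $\omega$. The Stone space of any subalgebra of $\mathcal P(\omega)/\mathrm{Fin}$ is one. A compact space is \emph{scatteredly-fibered} (\emph{linearly-fibered}) if it has a map into a metric space with scattered (linearly orderable) fibers. For a zero-dimensional scatteredly-fibered space the range can be taken to be $2^\omega$, since countably many clopen sets separate all pairs of points lying in different fibers.

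\begin{thm}\label{fibers}
Let $K$ be compact and scatteredly-fibered.
\begin{enumerate}
\item (Tkachenko; see \cite[Fact 2.1]{BN}) $K$ does not map onto $[0,1]^{\omega_1}$.
\item (\cite[Theorem 3.1]{BN}) If $K$ is zero-dimensional, then every measure on $K$ is separable.
\end{enumerate}
\end{thm}

Thus $(\Sigma)$ implies $(\Sigma_0)$. The \emph{$\pi$-character} of a point is the least size of a family of nonempty open sets such that every neighbourhood of the point contains one of them.

\begin{thm}[Shapirovski\u{\i}; see {\cite[Chapters 2 and 3]{Ju}}]\label{shap}
Let $K$ be compact and let $\tau$ be uncountable.
\begin{enumerate}
\item $K$ maps onto $[0,1]^\tau$ if and only if some nonempty closed subspace has $\pi$-character at least $\tau$ at each of its points. In particular, if there is no such map, then the points of $\pi$-character less than $\tau$ are dense in $K$.
\item If $K$ is ccc and the points of $\pi$-character at most $\tau$ are dense, then $w(K)\le\tau^\omega$.
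\end{enumerate}
\end{thm}

A family of pairs $(a_\alpha,b_\alpha)_{\alpha\in Z}$ in a Boolean algebra is \emph{independent} if $\bigwedge_{\alpha\in s}d_\alpha\neq0$ whenever $s\subseteq Z$ is finite and $d_\alpha\in\{a_\alpha,b_\alpha\}$. If a compact space $K$ has an independent family of pairs of disjoint closed sets indexed by an infinite $Z$, then a closed subset of $K$ maps onto $2^Z$. By Tietze's theorem, $K$ then maps onto $[0,1]^Z$.

\section{Spaces built from towers}\label{towers}

The construction below combines Todor\v{c}evi\'c's use of chains of slaloms (\cite{To}, building on \cite{FK}), the summable slaloms of \cite{BI}, and the algebra generated by closed sets from \cite[Theorem 3.3]{BP}. The treatment of fibers and of $\pi$-character is modelled on the last of these.

By a \emph{slalom} we mean a set $W\subseteq2^{<\omega}$ with $\|W\|=\sum_{s\in W}2^{-|s|}<\infty$. Put $W^n=W\setminus2^{<n}$ and
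\[ F_W=\{t\in2^\omega\colon\forall n\ t|n\notin W\},\qquad N_W=\{t\in2^\omega\colon\exists^\infty n\ t|n\in W\}. \]

\begin{fact}\label{basic}
Let $U$ and $W$ be slaloms.
\begin{enumerate}
\item $F_W$ is closed, $\lambda(F_W)\ge1-\|W\|$, $F_{U\cup W}=F_U\cap F_W$, and $2^\omega\setminus N_W=\bigcup_nF_{W^n}$.
\item If $U\subseteq^*W$, then $N_U\subseteq N_W$, the set $F_{U\setminus W}$ is clopen, and $F_U\cap F_W=F_{U\setminus W}\cap F_W$.
\item Every null set is contained in $N_{W'}$ for some slalom $W'$.
\item Every family of fewer than $\add(\cN)$ slaloms is $\subseteq^*$-bounded by a slalom.
\end{enumerate}
\end{fact}

\begin{proof}
The first two items are immediate. For (3), cover the set by cylinders of total measure less than $2^{-k}$ for each $k$, and collect all the nodes used. For (4) we use Bartoszy\'nski's theorem \cite{Ba} that fewer than $\add(\cN)$ elements of $\ell_1$ are eventually dominated by a single one. If $g\in\ell_1(2^{<\omega})$ eventually dominates each of the functions $s\mapsto2^{-|s|}\chi_W(s)$, then $\{s\colon g(s)\ge2^{-|s|}\}$ is a bound.
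\end{proof}

\begin{defi}
Let $P$ be a partial order. A \emph{$P$-tower} is a family of slaloms $(W_p)_{p\in P}$ such that $W_p\subseteq^*W_q$ for $p\le q$, and $\bigcup_pN_{W_p}=2^\omega$.
\end{defi}

For well-ordered $P$ this is a relative of the cotowers in the summable ideal studied in \cite{BFV}. A cotower has to catch every infinite set, while our towers only have to catch the branches of $2^{<\omega}$.

A \emph{well partial order} is a well-founded partial order with no infinite set of pairwise incomparable elements. The product of two ordinals is an example. The downward closed subsets of a well partial order are well-founded under inclusion.

\begin{prop}\label{space}
Suppose that there is a $P$-tower, where $P$ is a well partial order in which every countable set has an upper bound. Then some non-separable, zero-dimensional, scatteredly-fibered compact space supports a measure. If $P$ is a regular uncountable cardinal, then $(\Sigma)$ holds.
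\end{prop}

\begin{proof}
Let $\cA$ consist of the finite slaloms and the finite modifications of the slaloms $W_p$. Let $\fA$ be the subalgebra of $\MM$ generated by $\{F_W\colon W\in\cA\}$, and let $K$ be its Stone space. Then $K$ supports a measure. As $\fA$ contains the clopen sets, there is a canonical map $f\colon K\to2^\omega$. Since $F_W$ is closed, $F_W\in x$ implies $f(x)\in F_W$.

If $D\subseteq K$ is countable, then $f[D]\subseteq N_{W_p}$ for some $p$. For large $n$ the element $F_{W_p^n}$ is nonzero, and it belongs to no $x\in D$. So $K$ is not separable.

\emph{Fibers.} Fix $t\in2^\omega$. For $x\in f^{-1}(t)$ let
\[ D_x=\{p\in P\colon F_{W_p^n}\in x\text{ for some }n\}. \]
By Fact \ref{basic}(2), for $U,W\in\cA$ we have
\begin{equation}\label{down}
U\subseteq^*W,\quad F_W\in x,\quad t\in F_U\quad\Longrightarrow\quad F_U\in x.
\end{equation}
Hence, if $U=^*W_p$, then $F_U\in x$ exactly when $t\in F_U$ and $p\in D_x$. So $x\mapsto D_x$ is injective on the fiber. It is also continuous as a map into $2^P$. Indeed, $\{x\colon p\in D_x\}$ is empty if $t\in N_{W_p}$, and otherwise it is the trace on the fiber of any $F_{W_p^n}$ containing $t$. If $q\le p\in D_x$, then $t\notin N_{W_p}\supseteq N_{W_q}$, and \eqref{down} gives $q\in D_x$.

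Thus the fiber embeds into the space $L\subseteq2^P$ of downward closed sets. This space is scattered. Given a nonempty subset of $L$, take a $\subseteq$-minimal member $D$ of it. The set $P\setminus D$ has finitely many minimal elements, so $\{D'\in L\colon D'\subseteq D\}$ is open, and it isolates $D$ in the given subset.

From now on let $P$ be a regular uncountable cardinal $\kappa$. Then $L$ is homeomorphic to $\kappa+1$, so each fiber is homeomorphic to an ordinal.

\emph{The $\pi$-character.} Let $x\in K$ and choose $\beta$ with $f(x)\in N_{W_\beta}$. Let $\fA_\beta$ be generated by the sets $F_U$ with $U\in\cA$ and $U\subseteq^*W_\beta$. For any other $U\in\cA$ we have $f(x)\notin F_U$, so some clopen neighbourhood of $f(x)$ misses $F_U$. Therefore $x\cap\fA_\beta$ generates $x$. Each nonzero $a\in\fA_\beta$ meets some $F_{W_\beta^n}$, and by Fact \ref{basic}(2) there is a clopen $C$ with $a\wedge F_{W_\beta^n}=C\wedge F_{W_\beta^n}$. The nonzero elements of this form make up a countable local $\pi$-base at $x$.

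\emph{$K$ is a growth.} The family $\cA$ is closed under finite unions and any two of its members are $\subseteq^*$-comparable. For $W\in\cA$ let
\[ T_W=\{s\in2^{<\omega}\colon\lambda(F_W\cap[s])>0\}. \]
Suppose that $U\subseteq^*W$ and that $s\in T_U\cap T_W$ is longer than all members of $U\setminus W$. Then $[s]\subseteq F_{U\setminus W}$, so $s\in T_{U\cup W}$. It follows that $T_U\cap T_W=^*T_{U\cup W}$ for all $U,W\in\cA$.

If $F_W\setminus\bigcup_{i<k}F_{U_i}$ is null, then $T_W\subseteq\bigcup_{i<k}T_{U_i}$. If it is not null, then there is $s\in T_W$ such that $[s]$ misses the closed set $\bigcup_{i<k}F_{U_i}$, and infinitely many extensions of $s$ lie in $T_W\setminus\bigcup_{i<k}T_{U_i}$. By Sikorski's criterion, $F_W\mapsto T_W$ induces an embedding of $\fA$ into $\mathcal P(2^{<\omega})/\mathrm{Fin}$.
\end{proof}

\section{Tame subalgebras of measure algebras}\label{tame}

Throughout this section $\theta$ is a regular uncountable cardinal.

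\begin{defi}
A subalgebra $\fB$ of $\MM_X$ is \emph{$\theta$-tame} if for every $b\in\MM_X$ there is $E\subseteq\fB$ of size less than $\theta$ with the following property: whenever $a\in\fB$, $a\le b$ and $\varepsilon>0$, some $e\in E$ satisfies $a\le e$ and $\lambda(e\setminus b)<\varepsilon$. We call $E$ a \emph{witness} for $b$.

A ccc forcing extension $V'$ of $V$ is \emph{$\theta$-tame} if, in $V'$, the subalgebra $\MM_X^V$ of $\MM_X$ is $\theta$-tame for every infinite $X\in V$.
\end{defi}

With $e\le b$ in place of $\lambda(e\setminus b)<\varepsilon$, this is the notion behind the weak Freese--Nation property \cite{FKS}. The error term is what allows random reals. The next two propositions are analogues of the preservation theorems used to keep $\add(\cN)$ small. These are due to Kamburelis \cite{Ka} for algebras with a measure, and to Judah and Shelah \cite{JS} and Brendle \cite{Br} for small posets and iterations.

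\begin{prop}\label{step}
Forcing with a ccc poset of size less than $\theta$, or with a Boolean algebra supporting a measure, gives a $\theta$-tame extension.
\end{prop}

\begin{proof}
Let $\QQ$ be the forcing and let $\dot b$ be a name for an element of $\MM_X$. In the first case put $e_p=\sup\{a\in\MM_X\colon p\Vdash a\le\dot b\}$. This is the supremum of a countable subfamily, so $p\Vdash e_p\le\dot b$. Hence $\{e_p\colon p\in\QQ\}$ is a witness.

In the second case we find a countable witness. We may assume that $\QQ$ is complete, because any extension of a strictly positive measure to the completion is strictly positive. We may also assume that $X$ is countable. Indeed, $\dot b$ is forced to lie in $\MM_{X_0}$ for some countably infinite $X_0\subseteq X$. For $a\in\MM_X^V$ let $a'\in\MM_{X_0}^V$ be the set of points over which the section of $a$ is not null. By Fubini's theorem $a\le a'$, and $a\le b$ implies $a'\le b$ for every $b\in\MM_{X_0}$ in the extension. So a witness in $\MM_{X_0}^V$ suffices.

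Let $Y$ be the Stone space of $\QQ$ and let $m$ be a strictly positive Radon measure on $Y$. For $a\in\MM_X$ and $y\in Y$ put
\[ \varphi_a(y)=\sup\{r\in\mathbb R\colon\text{some }p\in y\text{ forces }r\le\lambda(a\wedge\dot b)\}. \]
Each $\varphi_a$ is continuous. A non-strict linear inequality between finitely many of the numbers $\lambda(a\wedge\dot b)$, if forced by some $p\in y$, holds for the numbers $\varphi_a(y)$. In particular $a\mapsto\varphi_a(y)$ is additive and $0\le\varphi_a(y)\le\lambda(a)$. So there is $h_y\in L^1(\lambda)$ with $0\le h_y\le1$ and $\varphi_a(y)=\int_ah_y\,d\lambda$ for all $a$. The map $y\mapsto h_y$ is weakly continuous. As $L^1(\lambda)$ is separable, it is Borel for the norm topology and Bochner integrable.

Let $\mathcal Q$ be the countable algebra of subsets of $Y$ generated by the preimages of a countable base of $L^1(\lambda)$. For $Q\in\mathcal Q$ with $m(Q)>0$ define
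\[ h_Q=\frac1{m(Q)}\int_Qh_y\,dm(y),\qquad e_Q=\{h_Q>1/2\}\in\MM_X. \]
We check that the elements $e_Q$ form a witness.

Let $p\Vdash a\le\dot b$ and $0<\eta<1/2$. Strengthen $p$ so that it forces $\lambda(\dot b\mathbin{\triangle}c)\le\eta$ for a fixed clopen set $c$. The set
\[ R=\Big\{y\in Y\colon\int_ah_y\,d\lambda=\lambda(a)\text{ and }\|h_y-\chi_c\|_1\le\eta\Big\} \]
contains every $y$ with $p\in y$, because $\|h_y-\chi_c\|_1=\lambda(c)-\varphi_c(y)+\varphi_{\neg c}(y)$. So $m(R)>0$. Since $R$ lies in the $\sigma$-algebra generated by $\mathcal Q$, there is $Q\in\mathcal Q$ with $m(Q\setminus R)<\eta\,m(Q)$. Then $h_Q\ge1-\eta$ almost everywhere on $a$, and $\|h_Q-\chi_c\|_1\le2\eta$. Consequently $a\le e_Q$ and $\lambda(e_Q\setminus c)\le4\eta$, so $p\Vdash\lambda(e_Q\setminus\dot b)\le5\eta$. A density argument finishes the proof.
\end{proof}

\begin{prop}\label{iteration}
A finite support iteration of forcings of the two kinds in Proposition \ref{step} gives a $\theta$-tame extension.
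\end{prop}

\begin{proof}
Let $V_\alpha=V[G_\alpha]$ be the intermediate models. We show by induction that $V_\alpha$ is a $\theta$-tame extension of $V$. Let $b\in\MM_X^{V_\alpha}$.

Suppose that $\alpha=\beta+1$. Take a witness $E'\subseteq\MM_X^{V_\beta}$ for $b$, and for each $e'\in E'$ a witness $E(e')\subseteq\MM_X^V$. The union of the sets $E(e')$ has size less than $\theta$. Applying the definition twice with $\varepsilon/2$ shows that it is a witness for $b$.

If $\cf(\alpha)>\omega$, then $b$ belongs to an earlier model. Finally, suppose that $\alpha=\sup_n\alpha_n$ with $\alpha_n<\alpha$, and let $\dot b$ be a name for $b$. In $V_{\alpha_n}$ form
\[ b_n=\sup\{a\in\MM_X^V\colon\text{some }p\in G_{\alpha_n}\text{ forces }a\le\dot b\}, \]
where forcing refers to the iteration of length $\alpha$. This is the supremum of a countable subfamily, so $b_n\le b$. As supports are finite, every $a\in\MM_X^V$ below $b$ is below some $b_n$. So a union of witnesses for the elements $b_n$ is a witness for $b$.
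\end{proof}

The remaining lemmas of this section involve no forcing.

\begin{lem}\label{dual}
If $\fB\subseteq\MM_X$ is $\theta$-tame and $a\in\MM_X$, then there is $H(a)\subseteq\fB$ of size less than $\theta$ such that for all $c,d\in\fB$
\[ 0\neq c\wedge a\le d\quad\Longrightarrow\quad 0\ne c\wedge e\le d\ \text{ for some }e\in H(a). \]
\end{lem}

\begin{proof}
Let $H(a)$ consist of the complements of the members of a witness for $\neg a$. If $0\ne c\wedge a\le d$, then $c\setminus d\le\neg a$. So some $e\in H(a)$ satisfies $c\setminus d\le\neg e$ and $\lambda(a\setminus e)<\lambda(c\wedge a)$. The first inequality gives $c\wedge e\le d$, and the second gives $c\wedge e\neq0$.
\end{proof}

\begin{lem}\label{nobase}
Let $(\fB_\xi)_{\xi<\theta}$ be an increasing sequence of subalgebras of $\MM_X$ whose union $\fB$ is $\theta$-tame. Suppose that each $d_\xi\in\fB$ lies above no nonzero element of $\fB_\xi$. Then no countable family of nonzero elements of $\MM_X$ has a member below each $d_\xi$.
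\end{lem}

\begin{proof}
Given nonzero $a_n$ for $n<\omega$, choose $\xi$ with $\bigcup_nH(a_n)\subseteq\fB_\xi$. By Lemma \ref{dual} with $c=1$, no $a_n$ is below $d_\xi$.
\end{proof}

The next lemma turns centered families into independent ones. This strategy is familiar from work on measures of large Maharam type (see e.g.\ \cite{Pl}), where it relies on independent coordinates. Here the measure may be separable, and tameness takes their place.

\begin{lem}\label{indep}
Let $\kappa>\theta$ be regular. Let $(\fB_\delta)_{\delta<\kappa}$ be an increasing sequence of $\theta$-tame subalgebras of $\MM_X$ with $\fB_\delta=\bigcup_{\gamma<\delta}\fB_\gamma$ whenever $\cf(\delta)=\theta$. Suppose that $a_\delta,b_\delta\in\fB_{\delta+1}$ and that $b_\delta$ meets every nonzero element of $\fB_\delta$.

Then there is $S\subseteq\kappa$ of size $\kappa$ such that, for every $Z\subseteq S$, if $\{a_\alpha\colon\alpha\in Z\}$ is centered, then $(a_\alpha,b_\alpha)_{\alpha\in Z}$ is independent.
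\end{lem}

\begin{proof}
For $\delta$ of cofinality $\theta$ let $H_\delta\subseteq\fB_\delta$ be the set given by Lemma \ref{dual} for $\fB_\delta$ and $a_\delta$. It is contained in $\fB_\gamma$ for some $\gamma<\delta$. By Fodor's lemma one $\gamma$ works for all $\delta$ in a stationary set $S$, with $\gamma<\min S$.

\begin{claim}
Let $\alpha<\beta_1<\dots<\beta_k$ belong to $S$, where $k\ge0$, and let $c\in\fB_\alpha$. If $c\wedge a_{\beta_1}\wedge\dots\wedge a_{\beta_k}$ is nonzero, then it meets $b_\alpha$.
\end{claim}

We use induction on $k$. The case $k=0$ is our assumption. Let $k>0$, put $c'=c\wedge a_{\beta_1}\wedge\dots\wedge a_{\beta_{k-1}}$, and suppose that $0\neq c'\wedge a_{\beta_k}\le\neg b_\alpha$. Both $c'$ and $\neg b_\alpha$ belong to $\fB_{\beta_k}$, so $0\ne c'\wedge e\le\neg b_\alpha$ for some $e\in H_{\beta_k}$. But $H_{\beta_k}\subseteq\fB_\gamma\subseteq\fB_\alpha$. This contradicts the inductive hypothesis for $c\wedge e$, and the claim follows.

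Now let $\alpha_1<\dots<\alpha_n$ be in $Z$ and let $d_i\in\{a_{\alpha_i},b_{\alpha_i}\}$. We show by induction on $j\le n$ that
\[ d_1\wedge\dots\wedge d_j\wedge a_{\alpha_{j+1}}\wedge\dots\wedge a_{\alpha_n}\neq0. \]
For $j=0$ this is centeredness. The step from $j-1$ to $j$ is trivial if $d_j=a_{\alpha_j}$. Otherwise apply the claim with $\alpha=\alpha_j$ and $c=d_1\wedge\dots\wedge d_{j-1}\in\fB_{\alpha_j}$.
\end{proof}

\section{Applications}

\subsection{The cases decided by cardinal invariants}

\begin{thm}\label{addcov}
If $\add(\cN)=\cov(\cN)=\kappa$, then there is a $\kappa$-tower, and so $(\Sigma)$ holds.
\end{thm}

\begin{proof}
By Fact \ref{basic}(3) there are slaloms $U_\xi$ with $\bigcup_{\xi<\kappa}N_{U_\xi}=2^\omega$. Using Fact \ref{basic}(4), choose recursively a slalom $W_\xi$ which almost contains $U_\xi$ and all $W_\eta$ for $\eta<\xi$. Since $\add(\cN)$ is regular and uncountable, Proposition \ref{space} applies.
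\end{proof}

The following is the argument of \cite[Theorem 5.5]{BP}, adapted to separable measures.

\begin{prop}\label{noncov}
If $\non(\cN)<\cov(\cN)$, then $(\Sigma)$ fails.
\end{prop}

\begin{proof}
Let $K$ witness $(\Sigma)$. By Theorem \ref{fibers}(2) it is the Stone space of an algebra $\fA\subseteq\MM$. For $t\in2^\omega$ choose $x_t\in K$ containing all elements of $\fA$ which have density $1$ at $t$. There is a set $T\subseteq 2^\omega$ of full outer measure and of size $\non(\cN)$. By the Lebesgue density theorem, $\{x_t\colon t\in T\}$ is dense. Since the $\pi$-character is countable, $K$ has a clopen $\pi$-base of size at most $\non(\cN)$.

For each member of this $\pi$-base, the sequences in $(2^\omega)^\omega$ containing none of its density points form a null set. Some sequence $(t_n)$ avoids all these null sets. Then $\{x_{t_n}\colon n<\omega\}$ is dense, a contradiction.
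\end{proof}

\subsection{Two models of $\add(\cN)<\cov(\cN)\le\non(\cN)$}

\begin{thm}\label{main}
Assume $\mathsf{GCH}$ and let $\omega_1\le\theta<\kappa\le\nu$ be regular. There are two ccc extensions, each of which satisfies the following.
\begin{enumerate}
\item[(a)] Martin's Axiom holds for ccc posets and fewer than $\theta$ dense sets. It also holds for Boolean algebras supporting a measure and fewer than $\kappa$ dense sets.
\item[(b)] $\add(\cN)=\theta$, $\ \mathfrak p=\cov(\cN)=\non(\cM)=\kappa$, and $\cov(\cM)=\non(\cN)=\con=\nu$.
\end{enumerate}
In the first extension $(\Sigma)$ holds. In the second, every non-separable compact space supporting a measure has a point of uncountable $\pi$-character and maps onto $[0,1]^\tau$ for every regular $\tau<\kappa$. In particular, $(\Sigma_0)$ fails there.
\end{thm}

First force $\MA+\con=\kappa$ in the usual way, and call the resulting model $V$. In $V$ we have $\add(\cN)=\cov(\cN)=\kappa$ and $\nu^{<\kappa}=\nu$. Over $V$ we use finite support iterations with restricted memory, a known device (see e.g.\ \cite{Sh}) which we now describe.

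By recursion on $\alpha<\nu$ we choose a set $J_\alpha\subseteq\alpha$ and a name $\dot\QQ_\alpha$. Call a set $I\subseteq\nu$ from $V$ \emph{closed} if $J_\alpha\subseteq I$ for all $\alpha\in I$, and \emph{small} if it is closed and $|I|<\kappa$. We require that $J_\alpha$ is small and that $\dot\QQ_\alpha$ is a $\PP_{J_\alpha}$-name for a preorder on a fixed ordinal $\rho_\alpha\le\nu$, with greatest element $0$. For closed $I$, the forcing $\PP_I$ consists of the finite partial functions $p$ on $I$ with $p(\alpha)<\rho_\alpha$. We put $p\le q$ if $\mathrm{dom}(p)\supseteq\mathrm{dom}(q)$ and
\[ p|J_\alpha\Vdash_{\PP_{J_\alpha}}p(\alpha)\le_{\dot\QQ_\alpha}q(\alpha)\quad\text{for all }\alpha\in\mathrm{dom}(q). \]

If $I\subseteq J$ are closed, then $\PP_I$ is a complete suborder of $\PP_J$. Indeed, restriction to $I$ preserves the order, and if $p\in\PP_J$ and $r\in\PP_I$ extends $p|I$, then $r\cup p|(J\setminus I)$ extends both $r$ and $p$. It follows that $\PP_{I\cup\{\alpha\}}$ is equivalent to $\PP_I*\dot\QQ_\alpha$ whenever $J_\alpha\subseteq I$ and $\alpha\notin I$. Thus $\PP_\nu$ is a finite support iteration. For a generic $G\subseteq\PP_\nu$ write $V_I=V[G\cap\PP_I]$. The chain $(\PP_{I\cup\alpha})_{\alpha\le\nu}$ presents $V[G]$ as an extension of $V_I$ by a finite support iteration of the forcings $\QQ_\alpha$, $\alpha\notin I$.

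We use iterands of three kinds.
\begin{enumerate}
\item[(A)] $\rho_\alpha<\theta$, and $\QQ_\alpha$ is ccc in $V_\alpha$.
\item[(B)] $\rho_\alpha<\kappa$, and $\QQ_\alpha$ is forcing with a Boolean algebra which supports a measure in $V_{J_\alpha}$.
\item[(C)] $\QQ_\alpha$ is forcing with $\MM_\nu$ as computed in $V_{J_\alpha}$.
\end{enumerate}
A strictly positive finitely additive measure remains one in every larger model. So $\PP_\nu$ is ccc, and Proposition \ref{iteration} shows that
\begin{equation}\label{alltame}
V[G]\text{ is a $\theta$-tame extension of }V_I\text{ for every closed }I.
\end{equation}

By the ccc, every set of fewer than $\kappa$ ordinals in $V[G]$ belongs to $V_I$ for some small $I$. Since $\nu^{<\kappa}=\nu$, the usual bookkeeping arranges the following. Each name for a poset of size less than $\theta$, or for a Boolean algebra of size less than $\kappa$ with a strictly positive measure, is used at cofinally many stages. A poset which is not ccc at the given stage is replaced by the trivial forcing; deciding this needs only countably many further coordinates. Moreover, on a set $C\subseteq\nu$ of size $\nu$ we have $J_\alpha=\emptyset$ and $\QQ_\alpha$ is Cohen forcing, adding a real $c_\alpha$.

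The \emph{first iteration} uses only (A) and (B). The \emph{second iteration} also has, for every small $I$, a stage $\alpha$ of kind (C) with $I\subseteq J_\alpha$. Theorem \ref{main} follows from the next three propositions.

\begin{prop}
Both iterations force (a) and (b).
\end{prop}

\begin{proof}
Statement (a) follows from the bookkeeping by the standard L\"owenheim--Skolem argument, since supporting a measure passes to subalgebras. Measure algebras and $\sigma$-centered algebras support measures. So (a) gives $\add(\cN)\ge\theta$ and $\mathfrak p,\cov(\cN)\ge\kappa$.

Each Borel meager set is coded in $V_I$ for a small $I$, and so contains no $c_\alpha$ with $\alpha\in C\setminus I$. Hence $\non(\cM)\le\kappa$ and $\cov(\cM)\ge\nu$. Counting names gives $\con\le\nu$. As $\mathfrak p,\cov(\cN)\le\non(\cM)$ and $\cov(\cM)\le\non(\cN)$, it remains to prove that $\add(\cN)\le\theta$.

For $\xi\le\theta$ let $I_\xi$ consist of the first $\xi$ elements of $C$, and let $\fB_\xi=\MM^{V_{I_\xi}}$. Then $\fB_\theta=\bigcup_{\xi<\theta}\fB_\xi$ is $\theta$-tame by \eqref{alltame}. A Cohen real makes the old reals null. So there is a slalom $W_\xi\in V_{I_{\xi+1}}$ with $\|W_\xi\|<1$ and $2^\omega\cap V_{I_\xi}\subseteq N_{W_\xi}$.

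No nonzero element of $\fB_\xi$ is below $F_{W_\xi}$. Otherwise there would be a nonempty closed set $F$ coded in $V_{I_\xi}$, with no nonempty relatively open null subset, such that $F\setminus F_{W_\xi}$ is null. Then $F\subseteq F_{W_\xi}$, although $F$ has a point in $V_{I_\xi}$.

Suppose that a slalom $W$ almost contains every $W_\xi$. For each $\xi$ and large $n$, the element $F_{W_\xi\cup W^n}$ is nonzero and lies below $F_{W_\xi}$. Since $W_\xi\cup W^n=^*W$, there are only countably many such elements. This contradicts Lemma \ref{nobase}. By Fact \ref{basic}(4), $\add(\cN)\le\theta$.
\end{proof}

\begin{prop}
The first iteration forces $(\Sigma)$.
\end{prop}

\begin{proof}
By Theorem \ref{addcov} there is a $\kappa$-tower $(W_\xi)_{\xi<\kappa}$ in $V$. By Proposition \ref{space} it is enough to show that it remains a tower in $V_\alpha$ for all $\alpha\le\nu$. This is the usual preservation argument for small posets (\cite{JS}, \cite{Br}), and goes by induction on $\alpha$.

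An \emph{interpretation} of a name $\dot t$ for an element of $2^\omega$ below a condition $q$ is a real obtained by deciding longer and longer initial segments of $\dot t$ along a decreasing sequence below $q$. If some interpretation below $q$ lies in $N_W$, then there is no $n$ for which $q$ forces $\dot t\in F_{W^n}$.

At a successor step work in $V_\alpha$, and choose an interpretation of $\dot t$ below each $q\in\QQ_\alpha$. As $|\QQ_\alpha|<\kappa$, they all lie in a single $N_{W_\xi}$. So $\QQ_\alpha$ forces $\dot t\in N_{W_\xi}$.

At limits of uncountable cofinality no new reals appear. Let $\alpha=\sup_k\alpha_k$ with $\alpha_k<\alpha$, and let $t\in2^\omega\cap V_\alpha$ have the name $\dot t$. For each $k$ take an interpretation $t_k\in V_{\alpha_k}$ of $\dot t$ below the trivial condition of the quotient forcing. Choose $\xi$ with $t_k\in N_{W_\xi}$ for all $k$. If $t\notin N_{W_\xi}$, then some $p\in G\cap\PP_\alpha$ forces $\dot t\in F_{W_\xi^n}$ for some $n$. But $p\in\PP_{\alpha_k}$ for some $k$. Then the trivial condition of the quotient over $V_{\alpha_k}$ forces the same, contradicting $t_k\in N_{W_\xi}$.
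\end{proof}

\begin{prop}
The second iteration forces that every non-separable compact space $K$ supporting a measure has a point of uncountable $\pi$-character and maps onto $[0,1]^\tau$ for every regular $\tau<\kappa$.
\end{prop}

\begin{proof}
Work in $V[G]$. If $w(K)>\con$, then by Theorem \ref{shap} the points of $\pi$-character at most $\con$ are not dense, and $K$ maps onto $[0,1]^{\con^+}$. So assume that $w(K)\le\con=\nu$. By Maharam's theorem, the measure algebra of a strictly positive measure on $K$ embeds into $\MM_\nu$. Write $A^\bullet\in\MM_\nu$ for the image of a Borel set $A\subseteq K$.

For small $I$ put $\fB_I=\MM_\nu^{V_I}$. This algebra is $\sigma$-centered, for the reason given in \cite{Ka}. Namely, take a stage $\alpha$ of kind (C) with $I\subseteq J_\alpha$. Since $\MM_\nu\cong\MM_{\omega\times\nu}$, it adds a sequence of points of $2^\nu$, each random over $V_{J_\alpha}$, which meets every Baire set of positive measure coded in $V_{J_\alpha}$.

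Choose ultrafilters $u_n$ on $\MM_\nu$, $n<\omega$, which cover $\fB_I\setminus\{0\}$. By compactness there is $x_n\in K$ lying in every closed set $A$ with $A^\bullet\in u_n$. The set $D_I=\{x_n\colon n<\omega\}$ then satisfies
\begin{equation}\label{hit}
\text{if $A\subseteq K$ is closed and $0\neq e\le A^\bullet$ for some $e\in\fB_I$, then $A\cap D_I\ne\emptyset$.}
\end{equation}
As $K$ is not separable, there is a nonempty open set $O_I$ whose closure misses $D_I$. Let $A_I\subseteq O_I$ be closed with nonempty interior, and let $B_I=K\setminus O_I$. Then $A_I^\bullet\ne0$. By \eqref{hit} applied to the closure of $O_I$, the element $B_I^\bullet$ meets every nonzero element of $\fB_I$.

Both $A_I^\bullet$ and $B_I^\bullet$ lie in $\fB_{I'}$ for some small $I'$. By the ccc there is a function in $V$ assigning to each $I$ countably many candidates for $I'$. Taking unions, we get a function $I\mapsto I^+$ in $V$ such that $I^+\supseteq I$ is small and $A_I^\bullet,B_I^\bullet\in\fB_{I^+}$. In $V$ define small sets $I_\delta$ for $\delta<\kappa$ by $I_0=\emptyset$ and $I_{\delta+1}=I_\delta^+$, taking unions at limits. Put
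\[ \fB_\delta=\fB_{I_\delta},\qquad a_\delta=A_{I_\delta}^\bullet,\qquad b_\delta=B_{I_\delta}^\bullet. \]
Each $\fB_\delta$ is $\theta$-tame by \eqref{alltame}. If $\cf(\delta)>\omega$, then $\fB_\delta=\bigcup_{\gamma<\delta}\fB_\gamma$, because a name for a Baire set involves only countably many conditions.

Let $S$ be given by Lemma \ref{indep}, and let $\tau<\kappa$ be regular. We may assume that $\tau$ is uncountable. The first $\tau$ elements of $S$ are bounded by some $\beta<\kappa$, and $\fB_\beta$ is $\sigma$-centered. So $\{a_\alpha\colon\alpha\in Z\}$ is centered for some $Z\subseteq S$ of size $\tau$. Hence $(A_{I_\alpha},B_{I_\alpha})_{\alpha\in Z}$ is an independent family of pairs of disjoint closed sets, and $K$ maps onto $[0,1]^\tau$.

Finally, for $\xi<\theta$ we have $0\ne a_\xi\in\fB_\theta$. By \eqref{hit}, $O_{I_\xi}$ is a neighbourhood of a point of $D_{I_\theta}$. If all points of $D_{I_\theta}$ had countable $\pi$-character, then their local $\pi$-bases would give a countable family of nonzero elements of $\MM_\nu$ with a member below each $\neg b_\xi=O_{I_\xi}^\bullet$. This contradicts Lemma \ref{nobase}.
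\end{proof}

\begin{remark}
The bound $\tau<\kappa$ cannot be improved to $\tau\le\kappa$. Fix a closed nowhere dense set $F\subseteq2^\omega$ of positive measure. Let $K$ be the Stone space of the subalgebra of $\MM$ generated by the clopen sets and the translates $F+c_\alpha$, $\alpha\in C$. Each real lies in fewer than $\kappa$ of these translates. So $K$ is not separable, and all its points have character less than $\kappa$. By Theorem \ref{shap}(1) it does not map onto $[0,1]^\kappa$.
\end{remark}

Taking $\theta=\omega_2$ and $\kappa=\nu=\omega_3$ in Theorem \ref{main}, we obtain the following.

\begin{cor}\label{ma}
It is consistent with $\MA_{\omega_1}$, together with Martin's Axiom for $\sigma$-centered posets and for measure algebras, that every compact space supporting a measure is separable or maps onto $[0,1]^{\omega_1}$.
\end{cor}

\begin{cor}\label{optimal}
Let $\mathfrak x$ and $\mathfrak y$ be cardinals of Cicho\'n's diagram, with $\omega_1$ and $\con$ allowed. Then $\mathsf{ZFC}+\mathfrak x\le\mathfrak y$ proves $(\Sigma)$ if and only if it proves $\add(\cN)=\cov(\cN)$.
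\end{cor}

\begin{proof}
One direction is Theorem \ref{addcov}. For the other, suppose first that $\mathfrak y$ is neither $\omega_1$ nor $\add(\cN)$. Then $\mathfrak y=\con$ in the second model of Theorem \ref{main} for $\theta=\omega_1$ and $\kappa=\nu=\omega_2$, and $(\Sigma)$ fails there. Next suppose that $\mathfrak x$ is one of $\omega_1$, $\add(\cN)$, $\add(\cM)$, $\mathfrak b$, $\cov(\cM)$, $\mathfrak d$, $\non(\cN)$. Then $\mathfrak x=\omega_1$ in the random model, where $(\Sigma)$ fails by Proposition \ref{noncov}. In all remaining cases $\cov(\cN)\le\mathfrak x\le\mathfrak y\le\add(\cN)$.
\end{proof}

\subsection{A scatteredly-fibered space when $\non(\cN)<\cov(\cN)$}

By Propositions \ref{space} and \ref{noncov}, there are no well-ordered towers if $\non(\cN)<\cov(\cN)$. Two-dimensional towers may still exist.

\begin{thm}\label{random}
Assume $\MA$ and $\con=\kappa>\omega_1$. After forcing with $\MM_{\omega_1}$:
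\begin{enumerate}
\item some non-separable, zero-dimensional, scatteredly-fibered compact space supports a measure;
\item $\non(\cN)=\omega_1$, and $\cov(\cN_\tau)=\con=\kappa$ for every infinite $\tau$.
\end{enumerate}
In particular, $(\Re)$ is consistent with $(\Sigma_0)$, and $(\Sigma_0)$ does not imply $(\Sigma)$.
\end{thm}

\begin{proof}
Let $g\in2^{\omega_1}$ be the generic point. We use the standard fact that each Baire null subset of $2^\tau$ in $V[g|\gamma]$ is contained in the section at $g|\gamma$ of a Baire null subset of $2^\gamma\times2^\tau$ coded in $V$. By the ccc, fewer than $\kappa$ such sets are covered in this way by the members of a ground model family of size less than $\kappa$.

Let $\omega\le\gamma<\omega_1$. In $V$, fewer than $\kappa$ null subsets of $2^\gamma\times2^\omega$ are contained in one Borel null set. Hence $\add(\cN)\ge\kappa$ in $V[g|\gamma]$. Let $(\dot t_{\gamma,\alpha})_{\alpha<\kappa}$ list the $\MM_\gamma$-names for elements of $2^\omega$, up to equivalence.

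Let $P=[\omega,\omega_1)\times\kappa$ with the product order. Each element of $P$ has fewer than $\kappa$ predecessors. So by Fact \ref{basic}(3) and (4) we can choose, by well-founded recursion in $V$, an $\MM_\gamma$-name $\dot W_{\gamma,\alpha}$ for a slalom such that it is forced that
\[ \dot t_{\gamma,\alpha}\in N_{\dot W_{\gamma,\alpha}}\quad\text{and}\quad\dot W_{\gamma',\alpha'}\subseteq^*\dot W_{\gamma,\alpha}\ \text{ for all }(\gamma',\alpha')<(\gamma,\alpha). \]
Every real of $V[g]$ belongs to some $V[g|\gamma]$ with $\gamma<\omega_1$. So these names give a $P$-tower in $V[g]$. There $P$ is a well partial order whose countable subsets are bounded, and (1) follows from Proposition \ref{space}.

Statement (2) is a standard computation. Counting names gives $\con=\kappa$. The restrictions of $g$ to consecutive blocks of length $\omega$ form a non-null set of size $\omega_1$. Now let $\mathcal E\in V$ be a family of fewer than $\kappa$ Baire null subsets of $2^{\omega_1}\times2^\tau$. By $\MA$ we have $\cov(\cN_\tau)=\kappa$ in $V$. So by Fubini's theorem there is $x\in2^\tau\cap V$ such that $\{y\colon(y,x)\in E\}$ is null for every $E\in\mathcal E$. Then $(g,x)\notin E$ for all $E\in\mathcal E$. Since every null set is contained in a Baire null set, $\cov(\cN_\tau)\ge\kappa$ in $V[g]$. The reverse inequality holds because $\cov(\cN_\tau)\le\con$.

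For $\kappa=\omega_2$ we obtain $(\Re)$. Finally, $(\Sigma_0)$ holds by Theorem \ref{fibers}(1), and $(\Sigma)$ fails by Proposition \ref{noncov}.
\end{proof}

All our witnesses for $(\Sigma)$ come from well-ordered towers. We have not been able to decide whether such a tower is necessary.

\begin{prob}\label{problem}
Does $(\Sigma)$ imply that there is a $\kappa$-tower for some regular cardinal $\kappa$?
\end{prob}

\begin{thebibliography}{BFV}

\bibitem[Ba]{Ba} T. Bartoszy\'nski, \emph{Additivity of measure implies additivity of category}, Trans. Amer. Math. Soc. 281 (1984), 209--213.

\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.

\bibitem[BN]{BN} P. Borodulin-Nadzieja, \emph{Measures and fibers}, arXiv:1603.07501.

\bibitem[BI]{BI} P. Borodulin-Nadzieja and T. Inamdar, \emph{Measures and slaloms}, arXiv:1604.03137.

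\bibitem[BP]{BP} P. Borodulin-Nadzieja and G. Plebanek, \emph{Measures on Suslinean spaces}, arXiv:1511.04979.

\bibitem[Br]{Br} J. Brendle, \emph{Larger cardinals in Cicho\'n's diagram}, J. Symbolic Logic 56 (1991), 795--810.

\bibitem[BFV]{BFV} J. Brendle, B. Farkas and J. Verner, \emph{Towers in filters, cardinal invariants, and Luzin type families}, arXiv:1605.04735.

\bibitem[FK]{FK} D. H. Fremlin and K. Kunen, \emph{Essentially unbounded chains in compact sets}, Math. Proc. Cambridge Philos. Soc. 109 (1991), 149--160.

\bibitem[FKS]{FKS} S. Fuchino, S. Koppelberg and S. Shelah, \emph{Partial orderings with the weak Freese--Nation property}, Ann. Pure Appl. Logic 80 (1996), 35--54.

\bibitem[JS]{JS} H. Judah and S. Shelah, \emph{The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing)}, J. Symbolic Logic 55 (1990), 909--927.

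\bibitem[Ju]{Ju} I. Juh\'asz, \emph{Cardinal functions in topology---ten years later}, Mathematical Centre Tracts 123, Amsterdam, 1980.

\bibitem[Ka]{Ka} A. Kamburelis, \emph{Iterations of Boolean algebras with measure}, Arch. Math. Logic 29 (1989), 21--28.

\bibitem[KM]{KM} K. Kunen and J. van Mill, \emph{Measures on Corson compact spaces}, Fund. Math. 147 (1995), 61--72.

\bibitem[Pl]{Pl} G. Plebanek, \emph{Nonseparable Radon measures and small compact spaces}, Fund. Math. 153 (1997), 25--40.

\bibitem[Sh]{Sh} S. Shelah, \emph{Covering of the null ideal may have countable cofinality}, Fund. Math. 166 (2000), 109--136.

\bibitem[To]{To} S. Todor\v{c}evi\'c, \emph{Chain-condition methods in topology}, Topology Appl. 101 (2000), 45--82.

\end{thebibliography}

\end{document}
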